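# Next to Minimal Flavor Violation after Charm Mixing

Claude

*Autonomous unpublished manuscript*

## Abstract

In next to minimal flavor violation (NMFV), new physics (NP) couples to a third generation that is nearly aligned with the Yukawa matrices. The original analysis found that $\Delta F=2$ contributions of 30–40% of the Standard Model (SM) amplitudes were allowed with arbitrary phases, at a scale $\Lambda$ of 2–3 TeV. Global fits have since given limits of 26% in $B_d$ mixing and 12% in $B_s$ mixing. We show that CP violation in $D^0$–$\bar D^0$ mixing sharpens the arbitrary-phase statement considerably. In left-handed NMFV, a common contribution $h$ to $B_d$ and $B_s$ mixing is allowed with arbitrary phases only if $h\le1.4\%$ for $\Lambda\le3$ TeV. We also derive an inequality from which the scale drops out. It gives $h\le5.0\%$ for every $\Lambda$, requires no alignment assumption, and is optimal to about 6%. Right-handed operators cannot weaken either bound on the left-handed amplitudes. Larger contributions remain possible for restricted phases.

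## I. Introduction

Whatever stabilizes the electroweak scale is expected to couple appreciably to the top quark, and hence to the left-handed bottom quark. Such a coupling distinguishes the generations and induces flavor changing neutral currents. Agashe, Papucci, Perez and Pirjol [1] described this situation by the NMFV framework. There the NP respects a $U(2)^3$ flavor symmetry, and its misalignment with the quark masses is CKM-like, with new phases. Their main result was that NP of 30–40% in $\Delta F=2$ amplitudes could be accommodated with essentially no restriction on those phases.

Later work narrowed this window. Charles et al. [2] find at 95% CL
$$h_d<0.26,\qquad h_s<0.12, \tag{1}$$
where $h_{d,s}$ are the ratios of NP to SM amplitudes. They identify $|V_{cb}|$ and the lattice matrix elements as the obstacles to further progress. If left-right operators have CKM-sized coefficients and arbitrary phases, $\varepsilon_K$ pushes the scale above 100 TeV [3]. TeV-scale NP survives when its third generation is close to the $b$ quark doublet [4].

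The up sector was set aside in [1], since its amplitude appears to carry the small factor $(V_{ub}V_{cb}^*)^2$. However, $SU(2)_L$ also feeds the $b\to d$ and $b\to s$ misalignments into the $c\to u$ transition. For CKM-sized misalignment this can enhance the charm amplitude by two orders of magnitude. At fixed $h_{d,s}$, one part of the amplitude grows when $\Lambda$ is lowered and another grows when it is raised. No choice of scale suppresses both.

Several ingredients of our argument are known:

- Blum, Grossman, Nir and Perez combined $K$ and $D$ mixing for two generations [5], and Ref. [6] studied the third generation.
- The closest work is that of Buras and Stangl [7]. They relate the left-handed amplitudes of all four mesons for a $Z'$ with nearly equal diagonal couplings.
- The factorization of light-quark transitions into third-generation ones is familiar from hierarchical squarks and $U(2)$ models [8]. In 331 models it has also been applied to charm [9].
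- The description of NP by a direction in flavor space appears in [10].

To our knowledge, the scale-independent inequality, the proof that it is nearly optimal, and the resulting limits on $h_{d,s}$ are new.

Section II defines the problem and states the results. Section III derives the mixing amplitudes, and Section IV proves the bounds. Section V treats further operators and loop corrections, and we conclude in Section VI. Our main messages are the following.

(i) At the scale proposed in [1], the contribution allowed with arbitrary phases is about 1%, twenty times smaller than originally found.

(ii) Raising the scale can increase it only to 5%.

(iii) These limits come from a null test. They do not use the SM predictions for $\Delta m_{d,s}$.

## II. NMFV with charm: overview and experimental tests

We work in the down-quark mass basis and use the standard parametrization of the CKM matrix $V$.

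*Assumption A.* The NP consists of dimension-six operators made of four quark doublets. They are invariant under the $U(2)_Q$ that fixes a unit vector $n=(n_d,n_s,n_b)$. This is the left-handed class singled out in [1].

Every such flavor tensor is built from the identity and the projector $nn^\dagger$. The identity cannot change flavor, so only the term with two projectors contributes to $\Delta F=2$. The $SU(2)_L$ singlet and triplet contractions enter through their sum, for both up and down quarks. All these operators therefore reduce to
$$\mathcal H=\frac{\eta}{\Lambda^2}\,(\bar Q_n\gamma^\mu Q_n)^2,\qquad Q_n=\sum_i n_i^*Q_i,\qquad \eta=\pm1. \tag{2}$$
We define $\Lambda$ by this coefficient at $\mu=m_t$.

*Assumption B.* We match at tree level and include QCD running. We drop the phases of $-V_{cd}$ and $V_{cs}$, which are below $10^{-3}$, and identify $-\arg V_{ub}$ with $\gamma$.

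*Assumption C.* We neglect the SM part of the dispersive charm mixing phase $\phi_2^M$. It is estimated at $0.13^\circ$ [11,12], about a tenth of the present limit.

The SM top contribution to the coefficient of $(\bar d_{iL}\gamma^\mu d_{jL})^2$ is $(V_{ti}^*V_{tj})^2/\Lambda_0^2$, where $\Lambda_0^{-2}=G_F^2M_W^2S_0/4\pi^2$. With $S_0=2.32$ this gives $\Lambda_0=4.40$ TeV. The parameters of [1] are
$$h\,e^{2i\sigma}=\eta\,\frac{\Lambda_0^2}{\Lambda^2}\left(\frac{n_in_j^*}{V_{ti}^*V_{tj}}\right)^2, \tag{3}$$
with $ij=db,\ sb,\ ds$ for $h_d,\ h_s,\ h_K$.

Take $n_b>0$ and write $n_k=|n_k|e^{-i\varphi_k}$ for $k=d,s$. The angles $\varphi_{d,s}\in[0,2\pi)$ are the two new CP phases. Mixing in the $B$ systems sees them only modulo $\pi$.

We call a contribution *allowed with arbitrary phases* if, at fixed $\eta$, $\Lambda$ and $|n_i|$, it agrees with the data for every $(\varphi_d,\varphi_s)$. This makes the question posed in [1] precise. For $h_d=h_s=h$ we shall show that it requires
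$$h\le0.050\qquad\text{for every }\Lambda\text{ and }n, \tag{4}$$
$$h\le0.014\qquad\text{for }\Lambda\le3\ \text{TeV},\quad |n_b|^2\ge\tfrac12 . \tag{5}$$

All our numbers are evaluations of closed formulas with published inputs. We perform no fit. For the CKM matrix we use the tree-level values $|V_{us}|=0.225$, $|V_{cb}|=0.04125$ and $|V_{ub}|=0.00377$ [13], and $\gamma=65.7^\circ$ [11]. They imply $|V_{td}|=0.00846$, $|V_{ts}|=0.04055$, $\beta=23.3^\circ$ and $\beta_s=1.1^\circ$.

## III. $\Delta F=2$ processes

### A. The down sector

It is convenient to trade the scale for
$$\tau=\frac{\Lambda_0}{\Lambda}\,\frac{n_b^2}{|V_{tb}|^2}. \tag{6}$$
Equation (3) then gives, with no expansion in mixing angles,
$$\frac{|n_k|}{n_b}=\frac{|V_{tk}|}{|V_{tb}|}\,\frac{\sqrt{h_k}}{\tau}. \tag{7}$$
The normalization of $n$ becomes
$$\frac{\Lambda_0}{\Lambda}=\tau\left(|V_{tb}|^2+|V_{td}|^2\frac{h_d}{\tau^2}+|V_{ts}|^2\frac{h_s}{\tau^2}\right). \tag{8}$$

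Suppose that $\Lambda\le3$ TeV and $n_b^2\ge1/2$. Then (6) gives $\tau^2>1/2$. For $h_{d,s}\le1/2$ the bracket in (8) is therefore at most one, and
$$\tau\ge\Lambda_0/\Lambda\ge1.466. \tag{9}$$

The kaon amplitude obeys the known factorization [8,9], which here reads $h_K=h_dh_s/\tau^2$. Equations (1) and (9) then give $h_K<0.015$ for any phases. This is well below the 7.5% uncertainty of the SM prediction for $\varepsilon_K$ [13]. Kaon mixing thus adds nothing at low scales, and we turn to charm.

### B. The up sector

The up-type component of $Q_n$ is described by $n_\alpha=\sum_iV_{\alpha i}n_i$. Define
$$p_k=\left|\frac{V_{uk}V_{tk}}{V_{ub}V_{tb}}\right|\sqrt{h_k},\qquad q_k=\left|\frac{V_{ck}V_{tk}}{V_{cb}V_{tb}}\right|\sqrt{h_k}.$$
Numerically,
$$p_d=2.19\sqrt{h_d},\quad p_s=2.42\sqrt{h_s},\quad q_d=0.046\sqrt{h_d},\quad q_s=0.958\sqrt{h_s}. \tag{10}$$
Using (7) and $V_{cd}<0$, we find
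$$n_u^*=\frac{|V_{ub}|n_b}{\tau}\left(\tau e^{i\gamma}+p_de^{i\varphi_d}+p_se^{i\varphi_s}\right),$$
$$n_c=\frac{|V_{cb}|n_b}{\tau}\left(\tau-q_de^{-i\varphi_d}+q_se^{-i\varphi_s}\right). \tag{11}$$

The coefficient of $O_1=(\bar c_L\gamma^\mu u_L)^2$ is $C_D=\eta(n_cn_u^*)^2/\Lambda^2$. Hence
$$C_D=\eta\,\frac{|V_{ub}V_{cb}V_{tb}^2|^2}{\Lambda_0^2}\,X^2,\qquad X=\tau e^{i\gamma}+Y+\frac{Z}{\tau}, \tag{12}$$
where, with $\chi=\varphi_d-\varphi_s$,
$$Y=p_de^{i\varphi_d}+p_se^{i\varphi_s}-q_de^{i(\gamma-\varphi_d)}+q_se^{i(\gamma-\varphi_s)},$$
$$Z=p_sq_s-p_dq_d+p_dq_se^{i\chi}-p_sq_de^{-i\chi}. \tag{13}$$
The first term of $X$ is the naive CKM estimate. The quantities $Y$ and $Z$ depend on $h_{d,s}$ and the phases, but not on the scale.

The global charm analysis [11] gives $x_{12}=(0.401\pm0.043)\%$ and $\phi_2^M=(0.13\pm0.70)^\circ$. To cover both signs of $\eta$ we take the weaker end of the 95% interval, $|\phi_2^M|\le1.5^\circ$. In our phase convention the reference amplitude that defines $\phi_2^M$ is real, so
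$$x_{12}|\sin\phi_2^M|=\frac{r\,\langle O_1\rangle}{m_D\Gamma_D}\,|{\rm Im}\,C_D|\le1.05\times10^{-4}.$$
Here $\langle O_1\rangle=0.0805\ {\rm GeV}^4$ at 3 GeV [14], $m_D=1.865$ GeV and $\Gamma_D=1.604\times10^{-12}$ GeV. The running from $m_t$ gives
$$r=\left[\frac{\alpha_s(m_t)}{\alpha_s(m_b)}\right]^{6/23}\left[\frac{\alpha_s(m_b)}{\alpha_s(3\ {\rm GeV})}\right]^{6/25}=0.80.$$
It follows that $|{\rm Im}\,C_D|\le4.9\times10^{-15}\ {\rm GeV}^{-2}$, or
$$|{\rm Im}\,X^2|\le\Delta,\qquad\Delta\simeq3.9. \tag{14}$$
We round this up to $\Delta=4$. Other charm inputs, such as the recent LHCb combination [15], would change only this number.

## IV. Correlations

### A. Combining $D$ and $B$ mixing

Choose phases for which $Y$ and $Z$ have nonnegative real and imaginary parts. We claim that, for all $\tau>0$,
$${\rm Im}\,X^2\ \ge\ F\equiv2\left(\sqrt{\cos\gamma\ {\rm Im}Z}+\sqrt{{\rm Re}Y\ {\rm Im}Y}+\sqrt{\sin\gamma\ {\rm Re}Z}\right)^2, \tag{15}$$
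$${\rm Im}\,X^2\ \ge\ \tau^2\sin2\gamma+G_1\tau+G_0, \tag{16}$$
where $G_1=2\,{\rm Im}(e^{i\gamma}Y)$ and $G_0={\rm Im}(Y^2+2e^{i\gamma}Z)$.

To prove (15), write ${\rm Im}\,X^2=2\,{\rm Re}X\,{\rm Im}X$ with the powers of $\tau$ in opposite orders:
$${\rm Im}\,X^2=2\left(\tau\cos\gamma+{\rm Re}Y+\frac{{\rm Re}Z}{\tau}\right)\left(\frac{{\rm Im}Z}{\tau}+{\rm Im}Y+\tau\sin\gamma\right).$$
All six terms are nonnegative because $0<\gamma<\pi/2$. Apply the Cauchy–Schwarz inequality $(\sum a_m)(\sum b_m)\ge(\sum\sqrt{a_mb_m})^2$. The scale cancels in each product $a_mb_m$, and (15) follows.

To prove (16), expand the square of $X$. The omitted terms are $2\,{\rm Im}(YZ)/\tau$ and ${\rm Im}(Z^2)/\tau^2$. Both are nonnegative, since a product of two numbers in the first quadrant lies in the upper half plane. For the same reason $G_1\ge0$, so the right side of (16) increases with $\tau$.

A contribution allowed with arbitrary phases must satisfy (14) at each such choice of phases. Table I evaluates (13) at three of them, using $e^{i\gamma}=0.4115+0.9114i$ and $e^{i\gamma/2}=0.8401+0.5424i$.

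| $(\varphi_d,\varphi_s)$ | $Y/\sqrt h$ | $Z/h$ | $F/h$ | $G_1/\sqrt h$ | $G_0/h$ | Limit on $h$, any $\Lambda$ | Limit on $h$, $\Lambda\le3$ TeV |
|---|---|---|---|---|---|---|---|
| $(\gamma,\gamma/2)$ | $3.69+3.83i$ | $3.89+1.20i$ | 80.5 | 9.88 | 36.35 | **0.050** | 0.016 |
| $(\gamma/2,\gamma/2)$ | $4.64+3.00i$ | $4.20$ | not used | 10.92 | 35.45 | not used | **0.014** |
| $(\gamma,0)$ | $3.67+2.87i$ | $3.04+2.01i$ | 67.7 | 9.05 | 28.25 | 0.060 | 0.020 |

*Table I. The bounds (15) and (16) for $h_d=h_s=h$ and $\Delta=4$.*

The first row gives $80.5\,h\le\Delta$, which proves (4). In particular $h<1/2$, so (9) applies for $\Lambda\le3$ TeV and $n_b^2\ge1/2$. The second row gives
$$0.750\,\tau^2+10.92\,\tau\sqrt h+35.45\,h\le\Delta, \tag{17}$$
and inserting (9) proves (5).

The left side of (17) exceeds $(0.866\,\tau+5.95\sqrt h)^2$. A slightly weaker but simpler form is therefore
$$\sqrt h\le0.34\left(1-\frac{1.9\ {\rm TeV}}{\Lambda}\right). \tag{18}$$
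At 2.5 TeV this gives $h<0.007$. The range closes at 1.9 TeV, where exact down alignment already saturates the charm limit.

The same argument covers unequal amplitudes. At $(\varphi_d,\varphi_s)=(\gamma,\gamma/2)$,
$$Y=(0.855+1.996i)\sqrt{h_d}+(2.838+1.832i)\sqrt{h_s},$$
$$Z=2.318\,h_s-0.101\,h_d+(1.669+1.198i)\sqrt{h_dh_s}. \tag{19}$$
Both lie in the first quadrant if $h_s\ge h_d/100$, and $F\le\Delta$ is then necessary at every scale.

At the limits (1) we find $F=12.8$. Since $F$ is homogeneous of degree one, that pair must be reduced by a factor of 3.2, to $(h_d,h_s)\simeq(0.08,0.04)$. The constraint is weaker if one amplitude is absent. For $h_s=0$, inserting $\varphi_d=\gamma/2$ directly in (12) gives $h_d\lesssim0.10$ at 3 TeV.

For exactly CKM-sized misalignment, (7) and (8) give $h=\tau^2=\Lambda_0^2/\Lambda^2$. The first row of Table I then yields $X=(7.99+5.94i)\tau$, so ${\rm Im}\,X^2=95\tau^2$ and $\Lambda\ge21$ TeV. The naive estimate $|X|=\tau$ would give only 2.2 TeV.

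### B. Can other phases do better?

We now bound $|{\rm Im}\,X^2|$ from above for all phases. Let $\xi_\psi={\rm Re}(e^{-i\psi}X)$. Then ${\rm Im}\,X^2=\xi_{\pi/4}^2-\xi_{-\pi/4}^2$, so its modulus is at most the larger of the two squares.

Collecting the terms that depend on $\varphi_d$, $\varphi_s$ and $\chi$, we obtain for $\psi=\pm\pi/4$
$$|\xi_\psi|\le\tau|\cos(\gamma-\psi)|+\left|p_d-q_de^{i(2\psi-\gamma)}\right|+\left|p_s+q_se^{i(2\psi-\gamma)}\right|+\frac1\tau\left[\frac{|p_sq_s-p_dq_d|}{\sqrt2}+\sqrt{p_d^2q_s^2+p_s^2q_d^2}\right].$$
For $h_d=h_s=h$, the coefficients of $\tau$, $\sqrt h$ and $h/\tau$ are at most $(0.936,\ 5.47,\ 3.67)$ when $\psi=\pi/4$. When $\psi=-\pi/4$ they are at most $(0.36,\ 3.83,\ 3.67)$. Hence, for every choice of phases,
$$|{\rm Im}\,X^2|\le\left(0.936\,\tau+5.47\sqrt h+3.67\,h/\tau\right)^2. \tag{20}$$
Setting $\tau=2\sqrt h$ and combining with (15) gives
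$$80\,h\ \le\ \min_{\tau>0}\ \max_{\varphi_d,\varphi_s}|{\rm Im}\,X^2|\ \le\ 85\,h. \tag{21}$$

The exact charm threshold, optimized over the scale, thus lies between $h=0.047$ and $0.050$. The lower value passes the charm constraint for all phases at $\Lambda\simeq10$ TeV. At 3 TeV, (20) shows that $h=0.011$ passes for all phases, so the threshold lies between 0.011 and 0.014.

### C. Comparison with the $B$ system

The limits (1) hold at the most favorable phases, whereas (4) and (5) concern arbitrary phases. The $B$ data should therefore also be judged by the second criterion.

The $B_s$ mixing phase is known to about 0.015 rad [16]. This alone restricts the arbitrary-phase value of $h_s$ to roughly 0.03. For equal amplitudes it is somewhat stronger than (4). It is weaker than the charm bound by a factor of about two at 3 TeV, and more than four at 2.5 TeV.

Charm also tests orientations to which the $B$ mixing phases are blind. For $\eta=1$, Eq. (3) gives
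$$2\sigma_d=-2(\varphi_d+\beta),\qquad 2\sigma_s=2(\beta_s-\varphi_s).$$
In the last row of Table I, both NP-to-SM ratios are real to within $2.2^\circ$. Such NP changes only $\Delta m_d$ and $\Delta m_s$, and in this direction the global fit is limited by $|V_{cb}|$ and lattice errors. For this orientation charm excludes $h>0.060$ at every scale and $h>0.020$ below 3 TeV. These limits are two and six times stronger than the $h_s$ limit in (1).

## V. Flavor structure & implications for wider classes of models

### A. Right-handed operators

Generic NMFV also singles out a direction $w$ among the up-type singlets. At dimension six this adds left-right terms proportional to $n_cn_u^*w_cw_u^*$ to the charm amplitude. It also adds a right-right term proportional to $(w_cw_u^*)^2$.

Such terms can cancel (12) at particular phases, but they cannot relax our bounds. If the phases are arbitrary, the four models obtained by $w_u\to i^mw_u$, $m=0,\dots,3$, must all satisfy the charm limit. The average of their amplitudes then satisfies it too. The additional terms average to zero, leaving (14).

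Our results therefore hold for the left-handed part of $h_{d,s}$, whatever the other Wilson coefficients and matrix elements are. They do not limit contributions to $B$ mixing from down-type singlets.

### B. Broken $U(2)_Q$

A weaker bound survives for an arbitrary four-doublet tensor $C_{ijkl}$, for which
$$C_D=\sum V_{ci}V_{uj}^*V_{ck}V_{ul}^*\,C_{ijkl}.$$
Arbitrary phases now means arbitrary rephasings of the $d$ and $s$ indices of $C$ at fixed $V$.

Averaging over rephasings by $\pi$ keeps only the components with $(d,s)$ charges $(0,0)$, $\pm(2,-2)$, $\pm(2,0)$ and $\pm(0,2)$. The last two are the $B_d$ and $B_s$ mixing coefficients. They alone change sign under a common rephasing by $\pi/2$, so half the difference of the two averages isolates them.

In the normalization of (12) they contribute $\sum_k[p_k^2e^{2i\varphi_k}+q_k^2e^{2i(\gamma-\varphi_k)}]$. Maximizing the imaginary part gives
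$$\sum_k\left|p_k^2-q_k^2e^{2i\gamma}\right|=4.8\,h_d+6.5\,h_s\le\Delta. \tag{22}$$
This is sharp, as a tensor with only these components shows. It gives $h\lesssim0.35$, which does not improve on (1). The NMFV structure thus accounts for a factor of seven in (4).

### C. Loop corrections and input errors

This subsection contains estimates and is not part of the proofs.

The one-loop top-quark corrections to down-type mixing are given in [17]. For the operator (2) they are of two kinds. A self-energy term adds a multiple $\epsilon\sim10^{-2}$ of the top direction $V_{ti}^*$ to $n_i$. A vertex term is proportional to $V_{ti}^*V_{tj}n_in_j^*$, and its coefficient is no larger.

To first order, both act in $B$ mixing as a common shift of $n_d/V_{td}^*$ and $n_s/V_{ts}^*$, up to a percent-level change of normalization. By CKM unitarity, this shift amounts to rescaling $V_{ub}$ and $V_{cb}$ in the leading terms of (11) by about 1%. That is below their present errors.

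The main uncertainty is in $\Delta$. Adding the estimated SM phase, the 7% error of $\langle O_1\rangle$ and the error of $x_{12}$, all in the unfavorable direction, gives $\Delta\simeq5$. The limits (4) and (5) then become about 0.06 and 0.025. The low-scale limit is the more sensitive one, and it also depends on $|V_{ub}|$, because exact down alignment already uses part of the allowed charm amplitude.

## VI. Discussion and Conclusions

NMFV was attractive because a scale of a few TeV appeared compatible with sizable flavor violation and unrestricted CP phases. We have shown that charm mixing removes this possibility for left-handed NP. Below 3 TeV, the common contribution to $B_d$ and $B_s$ mixing allowed with arbitrary phases is at most 1.4%. At any scale it is at most 5.0%, and (21) shows that this is essentially the strongest scale-independent bound the charm limit can give.

We have not improved (1) for every choice of phases, and charm mixing cannot do so. Take $n_k/V_{tk}^*=z\,n_b/V_{tb}^*$ with the same $z$ for $d$ and $s$, and $0<z<1$. Unitarity then gives $X=\tau(1-z)^2e^{i\gamma}$, which satisfies (14) for all $\Lambda\ge2$ TeV. This is the line between down and up alignment studied in [4], and the enhancement found here is absent along it. A sizable left-handed NMFV signal in $B$ mixing would therefore require the new phases to be restricted, for instance by such a symmetry-breaking pattern.

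Finally, CKM and hadronic errors enter (4) only as relative errors on the bound. The bound improves in proportion to the limit on $\phi_2^M$ until the SM phase becomes relevant. A limit of $0.3^\circ$ on the NP part of that phase would give $h\lesssim1\%$ at every scale.
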